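# Uniformly improving tests after adaptive experiments by replay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many valid tests are available for adaptively collected data, but simulations rank them differently from one outcome distribution to the next. We give one operation that can be applied to any of them. It re-runs the sampling algorithm on perturbed copies of the data and rearranges the resulting values of the test statistic. Up to an explicit error, the new statistic has the same law as the old one under every null distribution and is stochastically larger under every positive effect. The algorithm and the statistic are arbitrary measurable maps, the outcomes need only bounded kurtosis, and a vanishing fraction of additional observations suffices. When the experiment has a Gaussian limit, the new test is asymptotically uniformly most powerful among tests that spend their Type-I error in the same way. It strictly dominates the batched difference-in-means test, the weighted IPW tests and sample splitting. The restriction on error spending cannot be dropped: in some designs, every 5% test falls at least 0.63 below the power envelope at some alternative.

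## 1 Introduction

Adaptive experiments use early outcomes to decide which treatments to sample next. This feedback distorts the null distribution of the sample means, and two remedies are common. One reweights the observations until a normal limit reappears. The other keeps a non-normal limit and simulates its quantiles.

Niu and Ren (2025) developed the second remedy for two-stage experiments and compared nine tests numerically. Neither family was uniformly more powerful. They left open how to construct practical optimal tests, how to treat composite alternatives, and when each family should be preferred.

We show that the reweighted tests in both families are inadmissible for the same reason. Their decisions depend on the order in which outcomes arrived within an arm, and this dependence can be converted into power without changing the null distribution.

The difficulty is to do this without knowing the outcome distributions. An algorithm may react to medians, ties or secondary endpoints, and nuisance means cannot be estimated accurately enough to be plugged in. Gaussian simulation and the bootstrap therefore need not reproduce its behavior. Our construction uses only real observations and requires no limit theory for the algorithm.

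### 1.1 Relevant literature

*Valid tests.* Zhang, Janson and Murphy (2020) and Hadad et al. (2021) obtain normal limits by reweighting. Niu and Ren (2025) and Cho, Bibaut and Kallus (2025) simulate critical values for particular classes of designs. Nair and Janson (2023) give randomization tests of distributional hypotheses. Our null hypothesis restricts only the means.

*Optimality.* Hirano and Porter (2023) derive Gaussian limit experiments and power envelopes for batched designs. Adusumilli (2023) shows that counts and score sums are asymptotically sufficient. He also obtains uniformly most powerful tests under error-spending constraints for rules driven by the tested contrast. Chen and Andrews (2023) derive optimal conditional procedures, and we use their improvement on the last batch in one of our proofs.

*Complete classes.* Improving a procedure by making it monotone in a sufficient statistic goes back to Karlin and Rubin (1956) and, with nuisance parameters, to Matthes and Truax (1967). Tsiatis and Mehta (2003) and Jennison and Turnbull (2006) make related arguments against non-sufficient statistics in adaptive trials. Bowden and Trippa (2017) Rao–Blackwellize the IPW estimator. The testing results are parametric. Our contribution is to carry out the rearrangement for unknown distributions and arbitrary algorithms.

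*Re-running a black box.* Markovic, Taylor and Taylor (2019) and Liu, Markovic-Voronov and Taylor (2022) re-run a selection rule on perturbed data. Their aim is conditional validity in the sense of Fithian, Sun and Taylor (2014). Ours is to dominate a given marginal test.

### 1.2 Our contributions

1. **Uniform improvement (Theorem 1).** A finite-sample bound shows that replay preserves the null law and loses no power. It is uniform over algorithms, statistics, outcome distributions and signal strengths.
2. **Optimality against composite alternatives (Theorem 2).** Under a Gaussian limit, no test with the same error spending is more powerful at any local alternative. The design may depend on nuisance means.
3. **Inadmissibility of existing tests (Theorem 3).** For the standard reweighted tests, the gain is strictly positive at every local alternative.
4. **Unattainability of the envelope (Theorem 4).** In general no single test comes close to the Neyman–Pearson envelope.

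### 1.3 Organization of the paper

Section 2 defines the experiment and the replay statistic. Section 3 states the results, and Section 4 discusses their limitations. All proofs are in the appendix.

## 2 Data generating procedure and test statistic

### 2.1 Adaptive data collection

There are $K$ arms. Arm $k$ produces i.i.d. outcomes $Y_{k1},Y_{k2},\dots$ with law $P_k$, mean $\mu_k$ and variance $\sigma_k^2$, independently across arms.

At each step, an algorithm either stops or reads the next outcome of an arm. Its choice is any measurable function of the past and of an independent random seed. It ends with counts $n=(n_1,\dots,n_K)$, where $1\le n_k\le N$.

For a fixed $c\ne0$, we test $c^\top\mu=0$ against $c^\top\mu>0$. The initial test rejects when $T>t$, where $T$ is any measurable function of the observed record and the seed. An estimated critical value can be absorbed into $T$.

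**Assumption 1 (Moment condition).** For some $\kappa\ge3$ and all $k$, we have $0<\sigma_k<\infty$ and $\mathbb E(Y_{k1}-\mu_k)^4\le\kappa\sigma_k^4$.

### 2.2 The replay statistic

Before the experiment, fix a rule that rounds the counts up to an integer vector $b=b(n)\ge n$, called the *box*. Let $J$ be the number of possible boxes, and let $m\ge16$ be the smallest coordinate of any of them. Put
$$R=\log m,\qquad I=[-R,R).$$
Write $q_\theta$ for the $N(\theta,1)$ density conditioned on $I$. A *table* is a list of $b_k$ outcomes for each arm $k$.

**Algorithm 1 (Replay, with $L\ge1$ repetitions).**

1. **Complete the table.** Sample arm $k$ until it has $b_k$ outcomes. From $\lceil b_k^{3/4}\rceil$ further outcomes, compute a sample variance $\hat\sigma_k^2$. Set $\hat s^2=\sum_kc_k^2\hat\sigma_k^2/b_k$.

2. **Draw partners.** Independently with probability $b_k^{-1/4}$, give entry $Y_i$ of arm $k$ a *partner* $Y_i'$, which is a fresh outcome from that arm. With independent uniform variables $U_i$ on $(0,1)$, set
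$$d_i=\frac{c_k(Y_i'-Y_i)}{b_k\hat s},\qquad S_i=\frac{b_k^{-1/4}U_i}{d_i}.$$
Set $S_i=\infty$ if there is no partner or $d_i=0$.

3. **Build a path of tables.** In the table $X(s)$, entry $i$ is replaced by its partner when $0<S_i\le s$ or $s<S_i<0$. With $\bar X_k(s)$ denoting the mean of arm $k$, put
$$D(s)=\sum_kc_k\bar X_k(s)/\hat s.$$
This function is nondecreasing and right-continuous.

4. **Locate the data.** If $\hat s>0$ and $D(-R)<0\le D(R)$, define
$$V=-\min\{s:D(s)\ge0\}\in I,\qquad O(v)=X(v-V)\quad(v\in I).$$
Otherwise $V$ is undefined, and we output $T^*=T$.

5. **Replay.** For $j=1,\dots,L$, draw $V_j\sim q_0$. Shuffle the table $O(V_j)$ uniformly within arms and run the algorithm on it with a new seed. *Retain* $j$ if the run stays inside the table and ends with box $b$, and let $T_j$ be its statistic. Also retain $(V_0,T_0)=(V,T)$.

6. **Rearrange.** If $V_0$ is the $r$th largest retained $V_j$, output the $r$th largest retained $T_j$ as $T^*$.

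The new test rejects when $T^*>t$, with the same critical value as before.

The observed table is $O(V)$, and $V$ is close to its Wald statistic. Step 2 swaps two outcomes at a rate proportional to their difference, as in the proportional imitation rule of Schlag (1998). Moving along the path then mimics an exponential tilt of the unknown distributions. The key lemma shows that, in total variation, $V$ is nearly Gaussian and nearly independent of the entire path $O$.

## 3 Theoretical results

### 3.1 General theory: uniform improvement

**Theorem 1 (Uniform improvement).** *There is a constant $C$, depending only on $\kappa$, with the following property. Put*
$$\varepsilon=CJm^{-1/4}\log^4m.$$
*Under Assumption 1, for every algorithm, every statistic $T$, every $L\ge1$ and every $t$:*

1. *If $c^\top\mu=0$, the laws of $(b,T^*)$ and $(b,T)$ are within $\varepsilon$ in total variation.*
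2. *If $c^\top\mu>0$, then $\mathbb P(T^*>t)\ge\mathbb P(T>t)-\varepsilon$.*
3. *If $c^\top\mu<0$, then $\mathbb P(T^*>t)\le\mathbb P(T>t)+\varepsilon$.*

*Statements 2 and 3 also hold within each box, with $\varepsilon/J$ in place of $\varepsilon$.*

In particular, when $\varepsilon\to0$, a statistic with a normal null limit keeps that limit, and simulated critical values remain valid.

### 3.2 Remarks on the assumptions and results

**Remark 1 (Choice of boxes).** Fix $K$, and round each count up to the grid $\lceil m(1+1/\log N)^j\rceil$, $j\ge0$. Then $J=O(\log^{2K}N)$. Taking $m=\lceil\log^{9K}N\rceil$ gives $\varepsilon\to0$ for every algorithm. This includes fully sequential, deterministic and unclipped algorithms, with or without optional stopping.

Given $n$, the expected number of additional observations in arm $k$ is $O(n_k/\log N+n_k^{3/4}+m)$. If every arm always receives a fixed fraction of $N$, we may take $m\asymp N$ and obtain $\varepsilon=O(N^{-1/4}\log^{K+4}N)$.

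**Remark 2 (Additional observations).** If the last batch is large enough in every arm, the additional observations can be set aside from it. The theorem then applies to $T$ computed without them.

**Remark 3 (Other measurements).** The proof of Theorem 1 uses the outcomes only through $d_i$ and $D$. Each observation may therefore carry further measurements, such as surrogate or safety endpoints, on which the algorithm and $T$ depend arbitrarily. A partner then replaces the whole observation.

### 3.3 Optimality against composite alternatives

Fix $K$, $c$, and a null distribution $P$ satisfying Assumption 1, and let $N\to\infty$. A *local sequence* with score $g=(g_k)$ is given by
$$dP_{N,k}=(1+N^{-1/2}g_{N,k})\,dP_k,$$
where $g_{N,k}$ has mean zero, $\sup|g_{N,k}|=o(\sqrt N)$, and $g_{N,k}\to g_k$ in $L^2(P_k)$. Its drift is $h_k=\int yg_k\,dP_k$.

The sequence is a *local null* if $c^\top\mu(P_N)=0$ for all $N$, and a *local alternative* if $c^\top h>0$. Every mean-zero score with $c^\top h=0$ arises from a local null. To construct one, truncate and recenter the score, then correct the contrast with a vanishing multiple of a bounded score.

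Define $W_{N,k}(u)=N^{-1/2}\sum_{i\le Nu}(Y_{ki}-\mu_k)$ for $0\le u\le2$, and let $W$ be its Brownian limit. Fix $\delta\in(0,1)$, and round each count up to a multiple of $\lceil\delta N\rceil$.

**Assumption 2 (Gaussian limit).** Under $P$,
$$(n/N,T)=\Gamma(W_N,\xi_N)+o_P(1).$$
Here $\xi_N$ is a function of the seed that converges in law to some $\xi$, and $\Gamma$ is continuous at almost every $(W,\xi)$. The limit of $T$ has no atom at $t$. The limit of $n_k/N$ has no atom at a positive multiple of $\delta$.

The last condition excludes at most countably many values of $\delta$.

A test $\phi_N$, based on the completed table and the seed, has *the same error spending* as $T$ if, for every box $b$ and every local null,
$$\mathbb E_{P_N}[\phi_N;\,b(n)=b]-\mathbb P_{P_N}(T>t,\ b(n)=b)\longrightarrow0.$$
By Theorem 1, the replay test satisfies this relation.

**Theorem 2 (Optimality).** *Suppose Assumptions 1 and 2 hold and $L\to\infty$. If $\phi_N$ has the same error spending as $T$, then at every local alternative*
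$$\limsup_N\mathbb E_{P_N}\phi_N\le\lim_N\mathbb P_{P_N}(T^*>t).$$

For example, suppose $n/N$ has a positive deterministic limit and the initial test has limiting level $\alpha$ along every local null. The Wald test on the completed table is then one of the competitors, so replay attains the classical efficiency bound. The analyst does not need to know that the design is stable.

### 3.4 Inadmissibility of existing tests

We consider two settings under Assumption 1.

**Setting A (Arbitrary rules with a finite menu).** There are $B$ batches, with $B$ fixed. Batch $j$ takes $\lfloor Np_{kj}\rfloor$ outcomes from arm $k$. The vector $(p_{kj})_k$ is chosen from a fixed finite subset of $(0,1]^K$ by an arbitrary rule based on earlier batches and the seed. We take $b(n)=n$.

Along a given local alternative, suppose some allocation path $(p_{kj})$ has probability bounded away from zero. Suppose that on this path
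$$T=w_0+\sum_{k,j}\frac{w_{kj}}{\sqrt N}\sum_{i\text{ in batch }j}\bigl(Y_{ki}-\mu_k(P_N)\bigr)+o_P(1).$$
The constants $w_{kB}$ are not all zero, and for some $k$ the weight $w_{kj}$ varies with $j$.

This covers the batched difference-in-means (BDM) test with equal batch sizes on any path whose treatment proportion changes.

**Setting B (Two-stage designs).** There are two arms, $c=(1,-1)$, and two stages of sizes $a_1N$ and $a_2N$, with $a_1,a_2>0$. In the first stage, units receive arm 1 independently with probability $p\in(0,1)$. In the second stage this probability is $\Pi(Z_N)$, where $Z_N$ is the first-stage IPW difference scaled by $\sqrt{a_1N}$.

For some $l>0$, the map $\Pi:\mathbb R\to[l,1-l]$ is continuous almost everywhere and is not almost everywhere equal to $p$. This includes clipped Thompson sampling and $\varepsilon$-greedy sampling.

The statistic $T$, normalized or not, is one of the following:

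- the BDM statistic, which adds the stagewise $z$-statistics;
- the second-stage IPW difference, which is sample splitting;
- the weighted IPW difference with exponent $r\in[0,1)$. For each arm, it averages the stagewise IPW means with weights proportional to stage size times the $r$th power of the propensity.

The constant and adaptive weightings of Niu and Ren (2025) are $r=0$ and $r=1/2$.

**Theorem 3 (Strict improvement).**

1. *In Setting A, for every sequence $L\ge1$,*
$$\liminf_N\{\mathbb P_{P_N}(T^*>t)-\mathbb P_{P_N}(T>t)\}>0.$$
2. *In Setting B, Assumption 2 holds for all but countably many $\delta$. For these $\delta$ and $L\to\infty$, the limiting gain at every local alternative is at least a positive number that depends on the alternative only through $h_1-h_2$. This number does not depend on $\delta$.*

The additional observations do not explain these gains. Setting A uses only $O(N^{3/4})$ of them, and in Setting B the fraction $\delta$ can be arbitrarily small.

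**Example.** Take unit variances, equal stages and $p=1/2$. Give the first-stage loser probability $l=0.025$ in the second stage. Put $\Delta=h_1-h_2$ and $u=1/4+l/2$.

The BDM statistic and the comparison statistic in the proof of Theorem 3 are asymptotically normal with unit variance. Their respective means are
$$\frac{\Delta}{\sqrt2}\Bigl(\sqrt{\tfrac18}+\sqrt{\tfrac{l(1-l)}2}\Bigr)\approx0.328\Delta,\qquad
\frac{\Delta}{\sqrt2}\Bigl(\sqrt{\tfrac18}+\sqrt{u(1-u)-\tfrac18}\Bigr)\approx0.435\Delta.$$
Where the 5% BDM test has limiting power 0.50, its replay version has at least 0.70. The BDM test needs about 76% more observations to reach this lower bound.

### 3.5 The power envelope cannot be attained

Let $\beta^*(Q)$ be the supremum of the power at $Q$ over all tests that have level $\alpha$ at every null satisfying Assumption 1.

**Theorem 4 (Gap to the envelope).** *Let $0<\alpha<1/4$ and $\eta>0$. There are a two-arm sequential design with finite horizon and a finite set $\mathcal Q$ of Gaussian alternatives such that every level-$\alpha$ test $\phi$ based on this experiment satisfies*
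$$\max_{Q\in\mathcal Q}\{\beta^*(Q)-\mathbb E_Q\phi\}\ge1-\alpha-\sqrt{2\alpha}-\eta.$$

At $\alpha=0.05$, the right side exceeds 0.63 for small $\eta$. The design stops when a Bayes factor crosses a threshold.

## 4 Conclusion and discussion

A normal null limit does not by itself cost power, since replay preserves whatever null law it is given. Under a Gaussian limit, the choice that remains after replay is how to spend Type-I error across allocations. Theorem 4 shows that this choice has no uniformly best answer in general.

Several limitations remain.

- **Access to the algorithm.** The algorithm must be available to re-run, and outcomes must be i.i.d. within arms. In particular, replay does not inherit the robustness of the BDM test to time trends.
- **Admissibility.** Theorem 2 compares tests with the same error spending. We do not claim that the replay test is admissible among all tests.
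- **Finite samples.** We have not optimized the constants or the factor $J$ in Theorem 1, and we have not studied moderate sample sizes numerically.

# Appendix: Proofs

**Notation.** The constant $C$ depends only on $\kappa$ and may change from line to line. The index $i$ runs over table entries, and $k$ denotes the arm of entry $i$. We write $\varphi$ for the standard normal density in the relevant dimension.

## S1 The position on the path is nearly independent of the path

**Lemma S1.** *Fix a box $b$. Apply Steps 1–4 to a table of i.i.d. outcomes of this fixed size, and put $\theta=c^\top\mu/\hat s$. For every measurable $F$ with values in $[0,1]$,*
$$\Bigl|\mathbb E\Bigl[F(V,O)-\int F(v,O)q_\theta(v)\,dv\ ;\ V\text{ defined}\Bigr]\Bigr|\le CR^4m^{-1/4}.$$

*Proof.*

**Step 1: Reductions.** Condition on $\hat s$, and set
$$z_i=\frac{c_k(Y_i-\mu_k)}{b_k\hat s},\qquad v_i=\mathbb Ez_i^2,\qquad\rho=\sum_iv_i.$$
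The ratio $1/\rho$ is a convex combination of the ratios $\hat\sigma_k^2/\sigma_k^2$. Hence, unconditionally, $\mathbb E(1/\rho-1)^2\le Cm^{-3/4}$. We may therefore assume $|1/\rho-1|\le1/2$ and prove the conditional bound with an extra term $CR^2|\rho-1|$. Then $\rho\le2$ and $v_i\le2/b_k$.

Give every entry a partner, which is used only with probability $b_k^{-1/4}$. We have
$$D(0)=\theta+\sum_iz_i,\qquad\mathbb E[d_i\mid Y_i]=-z_i,\qquad\mathbb Ed_i^2=2v_i,\qquad\mathbb Ed_i^4\le Cv_i^2.$$

Put $\lambda_i=b_k^{-1/4}/(4R)$, and cancel every switch with $|d_i|>\lambda_i$. This changes the path with probability at most
$$\sum_ib_k^{-1/4}\lambda_i^{-4}\,\mathbb Ed_i^4\le CR^4m^{-1/4}.$$
We work with the modified path from now on. Write $\bar d_i=d_i\mathbf 1\{|d_i|\le\lambda_i\}$. Then
$$\mathbb E(d_i-\bar d_i)^2\le\lambda_i^{-2}\,\mathbb Ed_i^4\le CR^2m^{-1/2}v_i.\tag{E1}$$
Given $(Y_i,Y_i')$, the switch time has density $(\bar d_i)_+$ on $(0,4R)$ and $(\bar d_i)_-$ on $(-4R,0)$.

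**Step 2: The exact effect of a time shift.** For $|h|\le2R$, let $X^h=(X(s+h))_{|s|\le2R}$. On this window, each entry is constant or jumps once.

A jump from $y$ to $y'$ at time $s$ has density $\bar d_i(y,y')_+$ with respect to $P_k(dy)P_k(dy')\,ds$. This holds whether the original outcome was $y$ or $y'$, because $\bar d_i$ is antisymmetric. So the density of a jump does not depend on $h$.

Put $r_i^\pm(y)=\mathbb E[(\bar d_i)_\pm\mid Y_i=y]\le\lambda_i$. With respect to $P_k(dy)$, the constant path $y$ has density
$$1-(2R+h)r_i^+(y)-(2R-h)r_i^-(y).$$

It follows that the law of $X^h$ has density
$$\Lambda_h=\prod_i(1+h\gamma_i)$$
with respect to the law of $X^0$. Here $\gamma_i=0$ if entry $i$ jumps in $[-2R,2R]$, and otherwise
$$\gamma_i=\frac{(r_i^--r_i^+)(Y_i)}{1-2R(r_i^++r_i^-)(Y_i)}.$$
The $\gamma_i$ are independent, and $\mathbb E\gamma_i=-\mathbb E\bar d_i=0$. Since $r_i^++r_i^-\le\lambda_i$ and $m\ge16$, the denominator is at least $3/4$ and $|h\gamma_i|\le1/3$.

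**Step 3: Expansion of $\Lambda_h$.** The difference $\gamma_i-z_i$ has three sources.

- The numerator differs from $z_i$ by $\mathbb E[d_i-\bar d_i\mid Y_i]$, which (E1) controls.
- The denominator causes a relative error of at most $b_k^{-1/4}$.
- Jumps contribute at most $2R\,\mathbb E[z_i^2|d_i|]\le CRv_i^{3/2}$ to the mean square.

Thus $\mathbb E(\gamma_i-z_i)^2\le CR^2m^{-1/2}v_i$. By independence, Cauchy–Schwarz and the fourth-moment bound,
$$\mathbb E\Bigl|\sum_i(\gamma_i-z_i)\Bigr|+\mathbb E\Bigl|\sum_i\gamma_i^2-\rho\Bigr|\le CRm^{-1/4},\qquad\sum_i\mathbb E|\gamma_i|^3\le Cm^{-1/2}.\tag{E2}$$

For $|s|\le R$, the increment $D(s)-D(0)$ has mean $\tfrac s2\sum_i\mathbb E\bar d_i^2$. To bound its fluctuations on either side of zero, symmetrize and apply Doob's inequality with the terms ordered by switch time. The expected supremum is at most $4(R\sum_i\mathbb E|d_i|^3)^{1/2}$. Together with (E1), this gives
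$$\mathbb E\sup_{|s|\le R}|D(s)-D(0)-\rho s|\le CR^3m^{-1/4}.\tag{E3}$$
The same bound holds for one arm's contribution to $D$, with $\rho$ replaced by the sum of the $v_i$ over that arm.

When $V$ is defined, $D$ changes sign at $-V$. Hence $|D(0)-V|\le\sup_{|s|\le R}|D(s)-D(0)-s|$. Define
$$\mathcal E=\sup_{|h|\le2R}\bigl|\log\Lambda_h-h(V-\theta)+h^2/2\bigr|.$$
For $|x|\le1/3$ we have $|\log(1+x)-x+x^2/2|\le|x|^3$. With (E2) and (E3), this yields
$$\mathbb E[\mathcal E;\ V\text{ defined}]\le CR^4m^{-1/4}+CR^2|\rho-1|.\tag{E4}$$

**Step 4: Averaging over shifts.** All expectations in this step are restricted to the event that $V$ is defined.

Because $D$ is monotone, replacing $X^0$ by $X^h$ replaces $V$ by $V+h$ and leaves $O$ unchanged, provided both positions lie in $I$. Apply Step 2 to the functional $F(V,O)q_\theta(V)\mathbf 1_I(V-h)$ to obtain
$$\mathbb E[F(V+h,O)q_\theta(V+h)]=\mathbb E[\Lambda_hF(V,O)q_\theta(V)\mathbf 1_I(V-h)].$$

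For $V-h\in I$, we have $q_\theta(V-h)/q_\theta(V)=e^{h(V-\theta)-h^2/2}$. The right side is therefore at least $\mathbb E[e^{-\mathcal E}F(V,O)q_\theta(V-h)]$. Integrating over $|h|\le2R$ gives
$$\mathbb E\int F(v,O)q_\theta(v)\,dv\ \ge\ \mathbb E[e^{-\mathcal E}F(V,O)]\ \ge\ \mathbb EF(V,O)-\mathbb E\mathcal E.$$
Apply the same inequality to $1-F$, and use (E4). ∎

## S2 Proof of Theorem 1

Fix a box $b$. The event $\{b(n)=b\}$, and the value of $T$ on it, are functions of the seed and the first $b_k$ outcomes of each arm. On this event, Algorithm 1 agrees with the procedure that uses the fixed box $b$ throughout. We may therefore work with an unconditioned i.i.d. table and carry the indicator of the event.

Where $V$ is undefined we have $T^*=T$, so we restrict to the event that $V$ is defined.

The paths of the entries are i.i.d. within each arm, and $V$ is invariant under permutations within arms. Shuffling the whole path therefore leaves the law of $(V,O)$ unchanged. So the observed run may be treated like the replays, as a run on an independent shuffle of $O(V_0)$ with an independent seed.

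By Lemma S1, at a total variation cost of $CR^4m^{-1/4}$, we may redraw $V_0$ from $q_\theta$ independently of $O$, given $\hat s$. Call the result the *ideal model*. The cost does not depend on $L$, since everything else is generated from $(V_0,O)$ by a fixed Markov kernel.

In the ideal model, condition on $(\hat s,O)$. Let $E_j$ indicate that run $j$ stays inside the table and ends with box $b$. Let $\mathbb E_0$ denote expectation when $V_0$ is also drawn from $q_0$. Under $\mathbb E_0$, the $L+1$ runs are i.i.d. The ideal model has density $\ell(V_0)$ relative to this law, where $\ell=q_\theta/q_0$.

Among the runs with $E_j=1$, rearrange the values $T_j$ to have the same order as the $V_j$. Call the results $T_j^*$. Then $T^*=T_0^*$ when $E_0=1$. By exchangeability, for every Borel set $A$,
$$\mathbb P(E_0=1,\ T^*\in A)=\frac1{L+1}\,\mathbb E_0\sum_{j=0}^L\ell(V_j)E_j\mathbf 1\{T_j^*\in A\}.\tag{E5}$$
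The same identity holds without the stars.

If $c^\top\mu=0$, then $\ell\equiv1$ and the starred and unstarred sums are equal.

For $A=(t,\infty)$, the two sums have the same number of nonzero terms, and the starred sum uses the largest of the $V_j$ with $E_j=1$. It is thus at least the unstarred sum when $\ell$ is increasing, which is the case $c^\top\mu>0$. It is at most the unstarred sum when $c^\top\mu<0$.

Returning from the ideal model and summing over the $J$ boxes proves the theorem. ∎

## S3 Proof of Theorem 2

We use two standard results.

- *Permutation limit* (Billingsley 1968, Theorem 24.1). Suppose the rows of an array have sum zero, sum of squares one, and maximal absolute entry tending to zero. Then the partial sums of a uniformly permuted row converge to a Brownian bridge.
- *Local asymptotic normality* (van der Vaart 1998, Lemma 25.14). On a table with $b/N\to\beta$, the log-likelihood ratio of a local sequence to $P$ is
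$$N^{-1/2}\sum_ig_k(Y_i)-\tfrac12\sum_k\beta_k\int g_k^2\,dP_k+o_P(1).$$
In particular, contiguity and Le Cam's third lemma apply.

For large $N$, every local sequence satisfies Assumption 1 with $2\kappa$ in place of $\kappa$. There are boundedly many boxes, so it suffices to treat one, with $b/N\to\beta$.

For a table $X$, put $G_k(X)=\sqrt{b_k}(\bar X_k-\mu_k)/\sigma_k$. Along a local sequence, $G$ converges to $N(\eta,I_K)$, where $\eta_k=\sqrt{\beta_k}h_k/\sigma_k$. Let $a$ be the unit vector in the direction $(c_k\sigma_k/\sqrt{\beta_k})_k$. Then $a^\top\eta$ is a positive multiple of $c^\top h$, and $\theta\to a^\top\eta$ in probability.

**Step 1: The shuffled runs.** Let $\hat e(X)$ be the probability that a run on a shuffle of $X$ ends with box $b$. Let $\hat f(X)$ be the probability that it also has $T>t$. Let $e(x)$ and $f(x)$ be the corresponding probabilities for $\Gamma(W,\xi)$, conditional on the standardized endpoints $W_k(\beta_k)/(\sigma_k\sqrt{\beta_k})$ being $x_k$.

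For almost every $x$, the discontinuities of $\Gamma$ and the boundaries of these events have conditional probability zero. At such $x$, dominated convergence shows that $e$ and $f$ are continuous. Conditional on the unordered table, the permutation limit and the continuous mapping theorem give
$$\hat e(X)=e(G(X))+o_P(1),\qquad\hat f(X)=f(G(X))+o_P(1).\tag{E6}$$
By contiguity, (E6) holds along every local sequence.

**Step 2: The limit of the replay test.** Since $D(0)$ is tight and $R\to\infty$, (E3) shows that $V$ is defined with probability tending to one. It also gives $V=a^\top G(X(0))+o_P(1)$.

Applied arm by arm, (E3) shows that $G(X(s))=G(X(0))+sa+o_P(1)$ uniformly for bounded $s$. Let $\omega$ be the projection of $G(O(0))$ onto $a^\perp$. This is a function of $O$, and
$$G(O(V))=Va+\omega+o_P(1).$$

By (E6) and Lemma S1,
$$\int|\hat e(O(v))-e(va+\omega)|\,q_\theta(v)\,dv\to0$$
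in probability, and likewise for $\hat f$ and $f$. The integrands are bounded and $\theta$ is tight, so $q_\theta$ may be replaced by $q_0$.

The event $T^*>t$ occurs exactly when the number of retained $j$ with $V_j\ge V_0$ is at most the number with $T_j>t$. By the conditional law of large numbers, these two counts divided by $L$ differ by $o_P(1)$ from
$$H(V_0,\omega)=\int_{V_0}^\infty e(va+\omega)\varphi(v)\,dv\qquad\text{and}\qquad A(\omega)=\int f(va+\omega)\varphi(v)\,dv.$$
Both functions are continuous almost everywhere. The set $\{v:H(v,\omega)=A(\omega)\}$ is an interval on which $e(va+\omega)$ vanishes almost everywhere, so ties are negligible. Therefore
$$\mathbb P_{P_N}(T^*>t,\ b(n)=b)\to\int\psi^*(x)\varphi(x-\eta)\,dx,$$
where $\psi^*(va+\omega)=e(va+\omega)\mathbf 1\{v>v(\omega)\}$. The threshold $v(\omega)\in[-\infty,\infty]$ satisfies $H(v(\omega),\omega)=A(\omega)$.

**Step 3: Competing tests.** Fix a local alternative with score $g$ and drift $h$. Set
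$$g_k^\perp=g_k-h_k(y-\mu_k)/\sigma_k^2,$$
which has drift zero. Write $E_0$ for the indicator of $b(n)=b$.

Every subsequence has a further subsequence along which $(G,\phi_NE_0,E_0)$ converges in law under a local sequence with score $g^\perp$. Let $\psi(x)$ be the conditional mean of the second limiting coordinate given that the first equals $x$. By (E6), $0\le\psi\le e$.

Now add to $g^\perp$ any linear score, with standardized drift $\eta'$. The log-likelihood ratio relative to the $g^\perp$ sequence is $\eta'^\top G-|\eta'|^2/2+o_P(1)$. By the third lemma, $\mathbb E[\phi_NE_0]$ then converges to $\int\psi(x)\varphi(x-\eta')\,dx$.

Every $\eta'\perp a$ is realized by a local null. Equal error spending therefore gives
$$\int(\psi-f)(x)\varphi(x-\eta')\,dx=0\qquad\text{for all }\eta'\perp a.$$
By completeness of the Gaussian location family on $a^\perp$,
$$\int\psi(va+\omega)\varphi(v)\,dv=A(\omega)\qquad\text{for almost every }\omega.$$

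For each such $\omega$, the difference $\psi^*-\psi$ integrates to zero against $\varphi(v)$. It is nonpositive below $v(\omega)$ and nonnegative above it. Since $a^\top\eta>0$, the ratio $\varphi(v-a^\top\eta)/\varphi(v)$ is increasing. So the integral of $\psi^*-\psi$ against $\varphi(v-a^\top\eta)$ is nonnegative. Integrating over $\omega$ and summing over boxes completes the proof. ∎

## S4 Proof of Theorem 3

### S4.1 Setting A

Let $b$ be the box of the specified path, and define $\hat e$ and $\hat f$ as in Section S3. By Theorem 1, the other boxes lose at most $o(1)$ in total. As before, $V$ is defined with probability tending to one, and $\theta$ converges to a positive constant.

**Step 1: A lower bound on the gain.** In the ideal model, write $f_1(v)=\hat f(O(v))$ and $f_0(v)=(\hat e-\hat f)(O(v))$.

For $L=1$, the decision changes only if both runs end with box $b$, the run with smaller $V_j$ rejects, and the other accepts. The gain is therefore
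$$\mathbb E\iint_{v<v'}f_1(v)f_0(v')\{q_0(v)q_\theta(v')-q_\theta(v)q_0(v')\}\,dv\,dv'.\tag{E7}$$

For larger $L$, the gain is at least this large. To see this, give each run its decision under the $L=1$ rule, averaged over the $L$ possible partner runs. These averages lie in $[0,E_j]$ and sum to the original number of rejections. Among all such assignments, the full rearrangement maximizes the sum in (E5).

It now suffices to prove
$$\liminf_N\mathbb E[\hat f(X)(\hat e-\hat f)(X)]>0.\tag{E8}$$
Indeed, (E8) and Lemma S1 give constants $M,\zeta>0$ such that $\int_{-M}^M\min(f_0,f_1)\,dv\ge\zeta$ with probability at least $\zeta$. Split this integral into three consecutive parts of equal mass. The integrand is at most one, so the outer parts are at least $\zeta/3$ apart. On their product, the expression in braces in (E7) is bounded away from zero. Hence so is (E7).

**Step 2: Proof of (E8).** Run the algorithm on $X$ and on an independent shuffle of $X$, with independent seeds. The expectation in (E8) is the probability that both runs end with box $b$, the first rejects, and the second accepts.

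Let $\mathcal A$ and $\mathcal A'$ be the events that the two runs follow the specified path. The runs are i.i.d. given the unordered table, so $\mathbb P(\mathcal A\cap\mathcal A')\ge\mathbb P(\mathcal A)^2$.

Write the two linear approximations to $T$ as $Q+Z$ and $Q+Z'$, where $Q$ collects the entries that lie in the last batch under both orderings. Given the shuffle, $Q$ is independent of $(\mathcal A,\mathcal A',Z,Z')$.

Put $\bar p_k=\sum_jp_{kj}$. The shuffle moves $Np_{kj}p_{kj'}/\bar p_k+o_P(N)$ entries of arm $k$ from batch $j$ to batch $j'$. Conditional on the shuffle, $Q$ and $Z-Z'$ are thus asymptotically normal, with variances
$$\sum_k\frac{\sigma_k^2w_{kB}^2p_{kB}^2}{\bar p_k}>0\qquad\text{and}\qquad\sum_{k,j,j'}\frac{\sigma_k^2(w_{kj}-w_{kj'})^2p_{kj}p_{kj'}}{\bar p_k}>0.$$

Choose $\zeta'>0$ small and $M'$ large. With probability bounded away from zero, $\mathcal A\cap\mathcal A'$ occurs, $|Z-Z'|>3\zeta'$, and $|Z|,|Z'|\le M'$. Given this, $t-Q$ lies in the middle third of the interval between $Z$ and $Z'$ with probability bounded away from zero. The two decisions then differ, except on an event of probability $o(1)$. Symmetry between the runs gives (E8). ∎

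### S4.2 Setting B

Write $p_k$ and $\tilde p_k$ for the propensities of arm $k$ in the two stages. Let $A_k$ and $B_k$ be the limits of its stagewise sample means, centered at the common null mean and scaled by $\sqrt N$. Let $\xi$ collect the limiting fluctuations of the assignment counts. Put $D_1=A_1-A_2$ and $\mathcal G=\sigma(D_1,\xi)$.

The limit of $Z_N$ is $\sqrt{a_1}D_1$ plus a function of $\xi$, so it has a density. The limiting propensities $\tilde p_k$ and the limiting box are $\mathcal G$-measurable.

By Donsker's theorem, each listed statistic converges to a positive $\mathcal G$-measurable multiple of
$$\Theta=\{(1-u_1)A_1+u_1B_1\}-\{(1-u_2)A_2+u_2B_2\},$$
plus a $\mathcal G$-measurable term. For BDM and sample splitting, $u_1=u_2>0$. For weighted IPW,
$$u_k=u_k(r)=\frac{a_2\tilde p_k^{\,r}}{a_1p_k^r+a_2\tilde p_k^{\,r}}.$$
These limits are almost everywhere continuous functions of $(W,\xi)$, and they are nondegenerate Gaussians given $\mathcal G$. This verifies Assumption 2.

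The pooled difference in means, $D_*$, is $\Theta$ with $r=1$. If $\tilde p_1\ne p_1$, one of $u_1(r)$ and $u_2(r)$ strictly increases in $r$ and the other strictly decreases. Their ratio is one at $r=0$. So every listed statistic satisfies
$$u_1/u_2\ne u_1(1)/u_2(1)\qquad\text{whenever }\tilde p_1\ne p_1.\tag{E9}$$

Conditional laws given $\mathcal G$ can be computed with $\tilde p$ held fixed. In that fixed design, $\Theta$, $D_1$ and $D_*$ are linear unbiased estimators of $\Delta=h_1-h_2$, and $D_*$ has minimum variance. Hence $D_*$ is independent of $(\Theta-D_*,\,D_1-D_*)$. Regression gives
$$\Theta=(1-\lambda)D_*+\lambda D_1+\epsilon$$
for a constant $\lambda$. Here $\epsilon$ is a centered Gaussian variable, independent of $(D_*,D_1)$, whose law does not depend on $h$.

If $\epsilon=0$, comparing the coefficients of $B_1$ and $B_2$ gives equality in (E9). So $\epsilon$ is nondegenerate whenever $\tilde p_1\ne p_1$.

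Given $\mathcal G$, the variable $D_*$ is Gaussian with positive variance. Its mean depends on $h$ only through $\Delta$, with slope $1-\operatorname{Var}D_*/\operatorname{Var}D_1>0$. On $\{\tilde p_1\ne p_1\}$, the initial test is a randomized test based on $D_*$, with rejection probability strictly between zero and one.

Let $\phi'$ reject for large $D_*$, with the threshold chosen to match the initial test's conditional rejection probability given $\mathcal G$ at $\Delta=0$. This uses the leftover information of Chen and Andrews (2023). By the Neyman–Pearson lemma, $\phi'$ has at least the same conditional power at every $\Delta>0$. It has strictly more on $\{\tilde p_1\ne p_1\}$, which has positive probability.

The test $\phi'$ is almost everywhere continuous and does not involve $\delta$. Evaluate it at the observed stage means and counts. Since the limiting box is $\mathcal G$-measurable, the resulting test has the same error spending as $T$. Theorem 2 completes the proof. ∎

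## S5 Proof of Theorem 4

Put $a=(2\alpha)^{-1/2}$. We choose, in this order, $\zeta>0$ small, $H$ large, an integer $M$ large, and $\epsilon>0$ small.

Sample the arms in pairs, and let $Z_i=(Y_{1i}-Y_{2i})/\sqrt2$. Under the null $Q_0$, both arms are $N(0,1)$. Under $Q_j$, for $j=1,\dots,M$, they have unit variance and means $\pm\theta_j/\sqrt2$, where $\theta_j=\epsilon^j$. After $n$ pairs, the likelihood ratio of $Q_j$ to $Q_0$ is
$$L_j(n)=\exp\Bigl(\theta_j\sum_{i\le n}Z_i-n\theta_j^2/2\Bigr).$$

Put $n_j=\lceil H/\theta_j^2\rceil$. Following the mixture rule of Robbins (1970), stop at the first time $\tau$ at which
$$\bar L=\frac1M\sum_jL_j\ge1+a,$$
or at time $n_M$ if this comes first.

**One test has small average power.** We have
$$\bar L(\tau)\le(1+a)\exp\bigl(\epsilon\max_{i\le n_M}|Z_i|\bigr).$$
Under each $Q_j$, the exponential factor tends to one in probability as $\epsilon\to0$. Also, $\bar L(\tau)$ is the likelihood ratio of $M^{-1}\sum_jQ_j$ to $Q_0$ on the observed record. Hence, uniformly over level-$\alpha$ tests,
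$$\frac1M\sum_j\mathbb E_{Q_j}\phi\le(1+a)\alpha+o(1).\tag{E10}$$

**Separate tests have large power.** For alternative $j$, reject if $\tau\ge n_j$ and the $t$-statistic of $Z_1,\dots,Z_{n_j}$ exceeds $\sqrt H/2$. For large $H$ and small $\epsilon$, Chebyshev's inequality shows that this test has level $\alpha$ at every null satisfying Assumption 1. Its power is at least $1-\zeta-Q_j(\tau<n_j)$.

To bound the last probability, work under $Q_j$ up to time $n_j$.

- For $i>j$, $L_i$ converges uniformly to one in probability as $\epsilon\to0$. The sum of these terms stays below $M$ with probability tending to one.
- By Doob's inequality, $\max_{n\le n_j}L_j(n)>\zeta M$ has probability at most $e^{H+1}/(\zeta M)$. This is at most $\zeta$ for large $M$.
- For $i<j$, $L_i^{1-2\epsilon}$ is a supermartingale, because $\theta_j/\theta_i\le\epsilon$.

Since $(\sum_{i<j}L_i)^{1-2\epsilon}\le\sum_{i<j}L_i^{1-2\epsilon}$, the maximal inequality for supermartingales gives
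$$Q_j\Bigl(\sup_n\sum_{i<j}L_i(n)\ge(a-\zeta)M\Bigr)\le\frac{j-1}{\{(a-\zeta)M\}^{1-2\epsilon}}.$$
Stopping before $n_j$ requires $\sum_iL_i\ge(1+a)M$. Combining these bounds and averaging over $j$,
$$\frac1M\sum_j\beta^*(Q_j)\ge1-\frac1{2(a-\zeta)}-2\zeta-o(1).$$

Subtract (E10), and note that
$$1-\frac1{2a}-(1+a)\alpha=1-\alpha-\sqrt{2\alpha}.$$
For small enough $\zeta$ and $\epsilon$, the average gap over $\mathcal Q=\{Q_1,\dots,Q_M\}$ is at least this value minus $\eta$. So is the maximum gap. ∎
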